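# A short proof of Hadamard well-posedness for the stratified 2D primitive equations without thermal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Wang and Du proved that the viscous two-dimensional primitive equations without thermal diffusion are locally Hadamard well-posed for strictly stratified periodic data in $H^s$, for integers $s\ge4$. We give a short, self-contained proof. It rests on one $L^2$ inequality for a linear system, applied twice. Existence, continuity in time and continuous dependence then follow from a single stability estimate. The same argument covers all real $s>3$ and gives the vanishing-diffusivity limit in $H^s$.

## 1. Introduction

Let $\Omega=\mathbb T_x\times\mathbb T_z$ have arbitrary periods, let $g,\beta,\gamma,\mu_x,\mu_z>0$, and put $\Delta_\mu=\mu_x\partial_x^2+\mu_z\partial_z^2$. We study real periodic solutions of
$$
\begin{aligned}
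v_t+vv_x+wv_z+p_x&=\Delta_\mu v, &\qquad p_z&=g\beta\theta,\\
\theta_t+v\theta_x+wR&=0, & v_x+w_z&=0,
\end{aligned}
\qquad\text{where } R=\gamma+\theta_z. \tag{1}
$$

Write $\bar f$ for the mean in $z$, $\langle f\rangle$ for the mean over $\Omega$, and $\partial_z^{-1}f$ for the $z$-primitive of $f-\bar f$ with zero vertical mean. Let $\Lambda=(1-\Delta)^{1/2}$ and $\|f\|_r=\|\Lambda^rf\|_{L^2}$, for scalar or vector $f$. Set
$$
Z^r=\{U=(v,\theta)\in H^r\times H^r:\ \bar v=\bar\theta=0\},\qquad
X^s=\{U\in Z^s:\ \min_\Omega R>0\}.
$$
The diagnostic variables of $U$ are
$$
w=-\partial_x\bigl(\partial_z^{-1}v+\gamma^{-1}\,\overline{v\theta}\bigr),\qquad
p=g\beta\,\partial_z^{-1}\theta-\overline{v^2}+\langle v^2\rangle. \tag{2}
$$
As in [1], a *strong solution* on $[0,T]$ is a function $U\in C([0,T];Z^s)$ such that $R$ is bounded below by a positive constant,
$$
v\in L^2(0,T;H^{s+1}),\qquad v_t\in L^2(0,T;H^{s-1}),\qquad \theta_t\in C([0,T];H^{s-1}),
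$$
and (1) holds almost everywhere with $w,p$ given by (2).

**Theorem.** *Let $s>3$ be real and let $U_0\in X^s$.*

(i) *There is a unique maximal solution $U$ with datum $U_0$. It is defined on $[0,T_{\max}(U_0))$, where $0<T_{\max}(U_0)\le\infty$, and is strong on $[0,T]$ for every $T<T_{\max}(U_0)$.*

(ii) *The conditions $\bar v=\bar\theta=0$ are preserved. With the normalization $\langle p\rangle=0$, the variables $w,p$ are uniquely determined and given by (2).*

(iii) *For each $T<T_{\max}(U_0)$ there is $\kappa_T>0$ with $R\ge\kappa_T$ on $[0,T]\times\Omega$.*

(iv) *Let $U_{0,n}\to U_0$ in $Z^s$ and $T<T_{\max}(U_0)$. For large $n$ we have $U_{0,n}\in X^s$ and $T_{\max}(U_{0,n})>T$. The corresponding solutions satisfy*
$$
(U_n,w_n,p_n)\to(U,w,p)\quad\text{in } C([0,T];Z^s\times H^{s-1}\times H^s).
$$

(v) *For such a sequence, $T_{\max}(U_0)\le\liminf_n T_{\max}(U_{0,n})$.*

(vi) *Assertions (iv) and (v) remain true if $U_n$ is the maximal $X^s$-valued solution of the system with $\varepsilon_n\Delta\theta$ on the right of the temperature equation, where $\varepsilon_n\in[0,1]$ and $\varepsilon_n\to0$.*

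### Previous results

Assertions (i)–(v) for integers $s\ge4$ are the main theorem of Luo, Wang and Du [1, Theorem 2.1]. That theorem is the local theory behind the small-data global results of Luo and Wang [2]. To our knowledge, the proof in [1] is the only one in the literature. The difficulty is that $w$ is one derivative less regular than $U$, while $\theta$ is not smoothed.

Continuous dependence is proved in [1] by the Bona–Smith method [3]. A general substitute for that step is the nonlinear interpolation theorem of Alazard, Burq, Ifrim, Tataru and Zuily [4]. It requires an already constructed flow and a tame estimate above $H^s$, and its proof uses a dyadic decomposition. We need none of these.

### What is new

The main contribution is the proof. The range $s>3$ and assertion (vi) come with it at no extra cost. The table compares the two arguments.

| In [1] | Here |
|---|---|
| Four coupled energy estimates (Lemma 3.2; Propositions 4.3, 5.1, 5.2) | One linear $L^2$ inequality (Lemma 3), used twice |
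| Pressure–temperature cancellation and horizontal compensation | Not needed: the whole momentum nonlinearity is an $H^{-1}$ forcing |
| Friedrichs scheme, cutoff commutators, regularized identities | Add $\varepsilon\Delta\theta$, which has a good sign; all identities are classical |
| Compactness, and a separate proof of time continuity | The approximations are Cauchy in $C([0,\tau];H^s)$ |
| Smoothed data, $H^{s+1}$ bounds, projection commutators, one-sided $H^s$ comparison | Not needed: one explicit multiplier controls the high frequencies |

Several ideas are borrowed. The weight $1/R$, and the fact that it removes $\bar w$ from the temperature energy, come from [1]. Combining a weak difference estimate with uniform control of high frequencies is familiar from dispersive equations; see Koch–Tzvetkov [5], Tao [6], Killip–Vişan [7] and, for gradual cutoffs, Laurens [8]. Identity (9) below is the quadratic case of the relative entropy identity; compare [9]. Lemma 1 is an elementary inequality of Kato–Ponce and Kenig–Ponce–Vega type [10, 11].

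No result from these papers is used. We need only Fourier series, Gronwall's inequality and the contraction principle.

**Conventions.** Fix $s>3$. By Cauchy–Schwarz, $\sum_\xi|\hat f(\xi)|\le C\|f\|_{s-2}$. Hence $H^{s-2+j}\subset C^j(\Omega)$ for $j=0,1,2$. Constants $C$ may depend on $s$, the periods, the physical parameters, and the bounds $M,\kappa$ introduced below. They do not depend on time, on the diffusivity $\varepsilon$, or on the frequency parameter $N$. Dependence on $\varepsilon$ is shown by writing $C_\varepsilon$.

## 2. Products and the evolution equation

**Lemma 1.** *Let $\phi:[1,\infty)\to(0,\infty)$ be $C^1$ with $1\le\rho\phi'(\rho)/\phi(\rho)\le k$. Put $\Phi=\phi(\Lambda)$ and*
$$
\Gamma(f_1,f_2)=\Phi(f_1f_2)-f_1\Phi f_2-f_2\Phi f_1 .
$$
*Then, with $C$ depending on $\phi$ only through $k$,*
$$
\|\Phi(f_1f_2)\|_0\le C\bigl(\|f_1\|_{s-2}\|\Phi f_2\|_0+\|f_2\|_{s-2}\|\Phi f_1\|_0\bigr), \tag{3}
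$$
$$
\|\Gamma(f_1,f_2)\|_0\le C\bigl(\|f_1\|_{s-1}\|\Phi f_2\|_{-1}+\|f_2\|_{s-1}\|\Phi f_1\|_{-1}\bigr). \tag{4}
$$

*Proof.* Let $\rho_1,\rho_2,\rho$ be the values of $(1+|\xi|^2)^{1/2}$ at $\xi_1,\xi_2,\xi_1+\xi_2$. By symmetry suppose $\rho_1\le\rho_2$. Then $|\rho-\rho_2|\le\rho_1$ and $\rho\le2\rho_2$.

By hypothesis, $\phi(r)/r$ is nondecreasing and $\phi(2r)\le2^k\phi(r)$. Hence $0<\phi'\le k2^k\phi(\rho_2)/\rho_2$ on $[1,2\rho_2]$, and $\phi(\rho_1)\le\rho_1\phi(\rho_2)/\rho_2$. Monotonicity and the mean value theorem give
$$
\phi(\rho)\le2^k\phi(\rho_2),\qquad
|\phi(\rho)-\phi(\rho_2)-\phi(\rho_1)|\le(k2^k+1)\,\rho_1\,\frac{\phi(\rho_2)}{\rho_2}.
$$
Insert these bounds in the convolution formulas for the Fourier coefficients of $\Phi(f_1f_2)$ and $\Gamma(f_1,f_2)$. Young's inequality $\ell^1*\ell^2\subset\ell^2$, with the lower-frequency factor in $\ell^1$, gives (3) and (4). ∎

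Taking $\phi=\rho^r$ in (3) shows that $H^r$ is an algebra for $r\ge s-2$. With $w,p$ given by (2), define
$$
Q(U)=(Q_1,Q_2)=(vv_x+wv_z+p_x,\ v\theta_x+wR).
$$
For $U\in Z^s$, the formulas (2) are equivalent to
$$
v_x+w_z=0,\quad p_z=g\beta\theta,\quad\langle p\rangle=0,\quad
\partial_x(\overline{v^2}+\bar p)=0,\quad \partial_x\overline{v\theta}+\gamma\bar w=0. \tag{5}
$$
The first relation gives $\overline{vf_x+wf_z}=\partial_x\overline{vf}$, so the last two say exactly that $\overline{Q(U)}=0$. By the algebra property, for every $r\ge s$,
$$
U\mapsto(w,p,Q(U))\ \text{ is Lipschitz on bounded sets from } Z^r \text{ to } H^{r-1}\times H^r\times Z^{r-1}. \tag{6}
$$

For $0\le\varepsilon\le1$ consider
$$
U_t=A_\varepsilon U-Q(U),\qquad A_\varepsilon U=(\Delta_\mu v,\ \varepsilon\Delta\theta). \tag{$P_\varepsilon$}
$$
Thus $(P_0)$ is system (1)–(2). A *solution* on $[0,T]$ will mean a function $U\in C([0,T];Z^s)$ satisfying the time-integrated equation in $Z^{s-2}$. It then belongs to $C^1([0,T];Z^{s-2})$. In particular it is *classical*: $U,U_t,\nabla U,\nabla^2U$ are continuous.

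**Lemma 2.** *Let $\varepsilon>0$. Every $U_0\in Z^s$ is the datum of a solution of $(P_\varepsilon)$ on an interval $[0,T_\varepsilon)$, where either $T_\varepsilon=\infty$ or $\|U(t)\|_s$ is unbounded. Every solution on $[0,T]$ belongs to $C^1((0,T];Z^r)$ for all $r$.*

*Proof.* Taking Fourier coefficients shows that $(P_\varepsilon)$, started at a time $t_0$, is equivalent to
$$
U(t)=e^{(t-t_0)A_\varepsilon}U(t_0)-\int_{t_0}^te^{(t-t')A_\varepsilon}Q(U(t'))\,dt' .
$$
It also shows that $\|e^{tA_\varepsilon}\|_{Z^{r}\to Z^{r+a}}\le C_\varepsilon t^{-a/2}$ for $0\le a\le 3/2$.

Take $t_0=0$ and $a=1$. By (6), the right side is a contraction of the ball of radius $\|U_0\|_s+1$ in $C([0,T];Z^s)$, for a time $T$ depending only on $\varepsilon$ and a bound for $\|U_0\|_s$. Iterating gives the first claim.

Now take $t_0>0$ and $a=3/2$. Since $t^{-3/4}$ is integrable at $0$, (6) shows that $U\in C((0,T];Z^r)$ with $r\ge s$ implies $U\in C((0,T];Z^{r+1/2})$. Induction and the equation give the second claim. ∎

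## 3. The energy inequality

For $M>0$ and $0<\kappa\le1$ let
$$
K(M,\kappa)=\{U\in Z^s:\ \|U\|_s\le M,\ \ \kappa\le R\le\kappa^{-1}\}.
$$
The map $U\mapsto R$ is continuous from $Z^s$ to $C(\Omega)$. So $K(M,\kappa)$ is closed in $Z^s$, and every compact subset of $X^s$ lies in the interior of some $K(M,\kappa)$.

**Lemma 3.** *Let $U:[0,T]\to K(M,\kappa)$ solve $(P_\varepsilon)$, where $0\le\varepsilon\le1$, and let $R=\gamma+\theta_z$. Let $u,h\in C([0,T];L^2)$ be classical for $t>0$ and satisfy there*
$$
u_t-\Delta_\mu u=F,\qquad
h_t-\varepsilon\Delta h+b\cdot\nabla h+R\omega=G,\qquad
u_x+\omega_z=0,\qquad \bar h=0, \tag{7}
$$
*with $\omega(t)\in C^1(\Omega)$. Put $Y=\|(u,h)\|_0$. Suppose that, for constants $B,\delta\ge0$,*
$$
\|b\|_{C^1(\Omega)}\le B,\qquad \|F\|_{-1}+\|G\|_0\le B(Y+\delta).
$$
*Then $Y(t)\le\kappa^{-1}e^{Ct}(Y(0)+\delta)$, with $C=C(M,\kappa,B)$.*

*Proof.* Differentiate the temperature equation in $z$. By (6),
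$$
R_t=\varepsilon\Delta R+S,\qquad S=-\partial_zQ_2(U),\qquad |S|+|\nabla R|\le C. \tag{8}
$$
If $\varepsilon=0$, this shows that $R$ is $C^1$ in $(t,x,z)$, and the diffusion terms below are absent. If $\varepsilon>0$, then $R$ is classical for $t>0$ by Lemma 2. In either case, with $q=h/R$ and $t>0$,
$$
\frac d{dt}\int\frac{h^2}R
=\varepsilon\int(2q\Delta h-q^2\Delta R)\;-\;2\int h\omega\;+\;\int\Bigl(h^2\operatorname{div}\frac bR+2qG-q^2S\Bigr).
$$
The last integral is at most $CY(Y+\delta)$. Since $\nabla h-q\nabla R=R\nabla q$, the diffusion term has a good sign:
$$
\int(2q\Delta h-q^2\Delta R)=-2\int\nabla q\cdot(\nabla h-q\nabla R)=-2\int R|\nabla q|^2\le0. \tag{9}
$$
Since $\bar h=0$ and $\omega-\bar\omega=-\partial_z^{-1}u_x$, the middle term is
$$
-2\int h(\omega-\bar\omega)=2\int h\,\partial_z^{-1}u_x\le CY\|\nabla u\|_0 .
$$
With $\mu=\min(\mu_x,\mu_z)$, the equation for $u$ gives
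$$
\frac d{dt}\|u\|_0^2+2\mu\|\nabla u\|_0^2\le2\|F\|_{-1}\|u\|_1 .
$$
Therefore $E=\int(u^2+h^2/R)$ satisfies
$$
E'+2\mu\|\nabla u\|_0^2\le C(Y+\delta)(Y+\|\nabla u\|_0),\qquad \kappa Y^2\le E\le\kappa^{-1}Y^2 .
$$
Absorbing $\|\nabla u\|_0$ gives $E'\le C(E+\delta^2)$. As $E$ is continuous at $t=0$, Gronwall's inequality finishes the proof. ∎

## 4. Two applications

For $N\ge0$ define
$$
\Phi_N=\phi_N(\Lambda),\qquad \phi_N(\rho)=\frac{\rho^{s+1}}{\rho+N}.
$$
Thus $\Phi_0=\Lambda^s$, while for large $N$ the norm $\|\Phi_Nf\|_0$ measures the high-frequency part of $\|f\|_s$. For $f\in H^s$,
$$
\|\Phi_Nf\|_0\le\|f\|_s\le N^s\|f\|_0+2\|\Phi_Nf\|_0,\qquad
\lim_{N\to\infty}\|\Phi_Nf\|_0=0. \tag{10}
$$
The inequalities hold because $\phi_N(\rho)\le\rho^s$ always, and $\rho^s\le2\phi_N(\rho)$ when $\rho\ge N$. The limit follows by dominated convergence.

Moreover, $\rho\phi_N'/\phi_N=s+1-\rho/(\rho+N)$ lies in $[s,s+1]$. So Lemma 1 applies to both $\phi_N(\rho)$ and $\phi_N(\rho)/\rho$, *uniformly in $N$*.

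**Lemma 4.** *Let $U,\tilde U:[0,T]\to K(M,\kappa)$ solve $(P_\varepsilon)$ and $(P_{\tilde\varepsilon})$, with data $U_0,\tilde U_0$ and $\varepsilon,\tilde\varepsilon\in[0,1]$. Then*
$$
\|U(t)-\tilde U(t)\|_0\le\kappa^{-1}e^{Ct}\bigl(\|U_0-\tilde U_0\|_0+|\varepsilon-\tilde\varepsilon|\bigr). \tag{11}
$$
*If $\varepsilon>0$, then for every $N\ge0$,*
$$
\|\Phi_NU(t)\|_0\le\kappa^{-1}e^{Ct}\|\Phi_NU_0\|_0. \tag{12}
$$

*Proof.* By (6), the functions in the list
$$
\mathcal L=\{v,\ w,\ v_x,\ v_z,\ \theta_x,\ \theta_z\}
$$
are bounded by $C$ in $H^{s-1}$, and hence in $C^1(\Omega)$. The same holds for $\tilde U$. We check the hypotheses of Lemma 3 in each case.

*Proof of (11).* Let $(u,h,\omega)=(v-\tilde v,\ \theta-\tilde\theta,\ w-\tilde w)$. We have $wR-\tilde w\tilde R=R\omega+\tilde wh_z$. Subtracting the equations therefore gives (7) with $b=(\tilde v,\tilde w)$ and
$$
F=-uv_x-\omega v_z-\tilde vu_x-\tilde wu_z-(p-\tilde p)_x,\qquad
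G=-u\theta_x+(\varepsilon-\tilde\varepsilon)\Delta\tilde\theta .
$$
By (2),
$$
\|\omega\|_{-1}+\|p-\tilde p\|_0\le C\bigl(Y+\|v\theta-\tilde v\tilde\theta\|_0+\|v^2-\tilde v^2\|_0\bigr)\le CY.
$$
Multiplication by a $C^1$ function is bounded on $H^1$, and by duality on $H^{-1}$. Hence $\|F\|_{-1}\le CY$. Also $\|G\|_0\le C(Y+|\varepsilon-\tilde\varepsilon|)$. Apply Lemma 3 with $\delta=|\varepsilon-\tilde\varepsilon|$.

*Proof of (12).* Write $\Phi=\Phi_N$ and let $(u,h,\omega)=(\Phi v,\Phi\theta,\Phi w)$. Then $u,h\in C([0,T];L^2)$, and all three functions are classical for $t>0$ by Lemma 2. The operator $\Phi$ commutes with derivatives, means and $\partial_z^{-1}$. By the definition of $\Gamma$,
$$
\Phi(v\theta_x)=vh_x+u\theta_x+\Gamma(v,\theta_x),\qquad
\Phi(wR)=wh_z+R\omega+\Gamma(w,\theta_z).
$$
Applying $\Phi$ to $(P_\varepsilon)$ therefore gives (7) with $b=(v,w)$ and
$$
F=-\Phi(vv_x)-\Phi(wv_z)-\partial_x\Phi p,\qquad
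G=-u\theta_x-\Gamma(v,\theta_x)-\Gamma(w,\theta_z).
$$
By (2) and (3),
$$
\|\Phi w\|_{-1}+\|\Phi p\|_0\le C\bigl(Y+\|\Phi(v\theta)\|_0+\|\Phi(v^2)\|_0\bigr)\le CY.
$$
Thus every $f\in\mathcal L$ satisfies $\|f\|_{s-1}\le C$ and $\|\Phi f\|_{-1}\le CY$. Now (3) for $\phi_N/\rho$ and (4) for $\phi_N$ give
$$
\|\Phi(f_1f_2)\|_{-1}+\|\Gamma(f_1,f_2)\|_0\le CY\qquad(f_1,f_2\in\mathcal L).
$$
Hence $\|F\|_{-1}+\|G\|_0\le CY$. Apply Lemma 3 with $\delta=0$. ∎

## 5. The local flow

**Proposition 5.** *Given $M>0$ and $0<\kappa\le1/2$, there is $\tau>0$ with the following property. For every $U_0\in K(M,2\kappa)$ and $\varepsilon\in[0,1]$, problem $(P_\varepsilon)$ has a solution $U:[0,\tau]\to X^s$ with datum $U_0$. Two such solutions satisfy, for all $N\ge1$,*
$$
\sup_{[0,\tau]}\|U-\tilde U\|_s\le CN^s\bigl(\|U_0-\tilde U_0\|_s+|\varepsilon-\tilde\varepsilon|\bigr)+C\|\Phi_NU_0\|_0 . \tag{13}
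$$
*In particular, $(U_0,\varepsilon)\mapsto U$ is continuous from $K(M,2\kappa)\times[0,1]$ to $C([0,\tau];Z^s)$.*

*Proof.* **Step 1: a common time for $\varepsilon>0$.** Let $U$ be the solution from Lemma 2, and put $K^*=K(3M/\kappa,\kappa)$. The datum lies in the interior of $K^*$. Suppose that $U([0,t])\subset K^*$. Then (12) with $N=0$ gives
$$
\|U(t)\|_s\le\kappa^{-1}e^{Ct}M.
$$
The equation gives $\|\theta(t)-\theta_0\|_{s-2}\le Ct$, so
$$
\|R(t)-R(0)\|_{L^\infty}\le C\|\theta(t)-\theta_0\|_{s-1}
\le C\|\theta(t)-\theta_0\|_{s-2}^{1/2}\|\theta(t)-\theta_0\|_s^{1/2}\le C\sqrt t .
$$
Choose $\tau$ so that $e^{C\tau}\le2$ and $C\sqrt\tau\le\kappa/2$. If $t\le\tau$, these bounds place $U(t)$ in the interior of $K^*$. By continuity, $U$ stays in $K^*$ on $[0,\tau]\cap[0,T_\varepsilon)$. Lemma 2 then gives $T_\varepsilon>\tau$.

**Step 2: the estimate for $\varepsilon,\tilde\varepsilon>0$.** By (10), and then Lemma 4 on $K^*$, we have on $[0,\tau]$
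$$
\begin{aligned}
\|U-\tilde U\|_s&\le N^s\|U-\tilde U\|_0+2\|\Phi_NU\|_0+2\|\Phi_N\tilde U\|_0\\
&\le CN^s\bigl(\|U_0-\tilde U_0\|_0+|\varepsilon-\tilde\varepsilon|\bigr)+C\|\Phi_NU_0\|_0+C\|\Phi_N\tilde U_0\|_0 .
\end{aligned}
$$
Since $\|\Phi_N\tilde U_0\|_0\le\|\Phi_NU_0\|_0+\|U_0-\tilde U_0\|_s$, this proves (13).

**Step 3: the case $\varepsilon=0$.** Fix $U_0$ and write $U^\varepsilon$ for the solution from Step 1. By (13),
$$
\limsup_{\varepsilon,\tilde\varepsilon\to0}\ \sup_{[0,\tau]}\|U^\varepsilon-U^{\tilde\varepsilon}\|_s\le C\|\Phi_NU_0\|_0 .
$$
The right side tends to zero as $N\to\infty$. So $U^\varepsilon$ converges in $C([0,\tau];Z^s)$, and its limit takes values in the closed set $K^*\subset X^s$. By (6) we may pass to the limit in the time-integrated equation, so the limit solves $(P_0)$. Inequality (13) also passes to the limit, and thus holds for all $\varepsilon,\tilde\varepsilon\in[0,1]$.

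Continuity follows from (13) by letting first $(\tilde U_0,\tilde\varepsilon)\to(U_0,\varepsilon)$ and then $N\to\infty$. ∎

## 6. Proof of the theorem

**The strong solutions are exactly the $X^s$-valued solutions of $(P_0)$.** A strong solution is such a solution, by integration in time.

Conversely, let $U:[0,T]\to X^s$ solve $(P_0)$. The function $R$ is continuous and positive on $[0,T]\times\Omega$, so it has a positive lower bound. By (6), $Q(U)\in C([0,T];Z^{s-1})$, which gives the required regularity of $\theta_t$.

For $\xi\ne0$, the symbol $\lambda(\xi)$ of $-\Delta_\mu$ is comparable to $1+|\xi|^2$. The equation $\partial_t\hat v+\lambda\hat v=-\hat Q_1$ gives
$$
\partial_t|\hat v|^2+\lambda|\hat v|^2\le\lambda^{-1}|\hat Q_1|^2 .
$$
Multiply by $\lambda^s$, integrate in time and sum over $\xi\ne0$. Since $\hat v$ vanishes at $\xi=0$,
$$
\int_0^T\|v\|_{s+1}^2\,dt\le C\|v_0\|_s^2+C\int_0^T\|Q_1\|_{s-1}^2\,dt<\infty .
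$$
The equation then gives $v_t\in L^2(0,T;H^{s-1})$. So $U$ is strong.

**Assertions (i) and (iii).** Let $\varepsilon\in[0,1]$. Two $X^s$-valued solutions of $(P_\varepsilon)$ on a compact interval take values in a common set $K(M,\kappa)$. By (11), they coincide if their data agree. Proposition 5 provides a local solution for each datum in $X^s$. The union of all $X^s$-valued solutions with that datum is therefore the unique maximal one. For $\varepsilon=0$, the preceding paragraph gives (i) and (iii).

**Assertion (ii).** The solution takes values in $Z^s$, so $\bar v=\bar\theta=0$ at all times. Suppose that $w,p$ complete $U$ to a solution of (1) with $\langle p\rangle=0$. Averaging the two evolution equations in $z$ gives the last two relations in (5). Hence $w,p$ are given by (2).

**Assertions (iv), (v) and (vi).** Let $U_{0,n}\to U_0$ in $Z^s$ and let $\varepsilon_n\to0$ in $[0,1]$. The case $\varepsilon_n=0$ gives (iv) and (v). Since $X^s$ is open in $Z^s$, we have $U_{0,n}\in X^s$ for large $n$. Let $U_n$ be the maximal $X^s$-valued solution of $(P_{\varepsilon_n})$ with this datum, and let $T_n$ be its lifespan.

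Fix $0<T<T_{\max}(U_0)$. The compact set $U([0,T])$ lies in the interior of some $K(M,2\kappa)$. Take $\tau$ from Proposition 5, and choose a partition $0=t_0<\dots<t_J=T$ with steps smaller than $\tau$.

Let $j<J$. Suppose that $T_n>t_j$ for large $n$ and that $U_n(t_j)\to U(t_j)$ in $Z^s$; this holds for $j=0$. Then $U_n(t_j)\in K(M,2\kappa)$ for large $n$. Proposition 5, started at time $t_j$, and uniqueness give
$$
T_n\ge t_j+\tau>t_{j+1}\ \text{ for large } n,\qquad U_n\to U\ \text{ in } C([t_j,t_{j+1}];Z^s).
$$
After $J$ steps, $T_n>T$ for large $n$ and $U_n\to U$ in $C([0,T];Z^s)$. The convergence of $w_n$ and $p_n$ follows from (6). Since $T<T_{\max}(U_0)$ was arbitrary, $\liminf_nT_n\ge T_{\max}(U_0)$. ∎

## References

1. F. Luo, Q. Wang and Z. Du, *Local Hadamard well-posedness of the 2D primitive equations without thermal diffusion under strict stratification*, arXiv:2610.17995 (2026).
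2. F. Luo and Q. Wang, *Global stability and sharp decay for the two-dimensional non-rotating primitive equations without thermal diffusion*, arXiv:2610.16029 (2026).
3. J. L. Bona and R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555–601.
4. T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909 (2024).
5. H. Koch and N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. 2003, no. 26, 1449–1464.
6. T. Tao, *Global well-posedness of the Benjamin–Ono equation in $H^1(\mathbb R)$*, J. Hyperbolic Differ. Equ. 1 (2004), 27–49.
7. R. Killip and M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019), 249–305.
8. T. Laurens, *KdV on an incoming tide*, arXiv:2104.11748 (2021).
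9. P. Michel, S. Mischler and B. Perthame, *General entropy equations for structured population models and scattering*, C. R. Math. Acad. Sci. Paris 338 (2004), 697–702.
10. T. Kato and G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
11. C. E. Kenig, G. Ponce and L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.
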